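\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\large The scattering phase of a planar obstacle:\\ sharp low energy expansion and extremal shapes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\xi$ be the spectral shift function of the Dirichlet Laplacian outside a nonpolar compact set $K$ in the plane. We expand $\xi(\lambda)$ in powers of $\lambda$, with remainders of optimal order and constants independent of $K$. We also resum the expansion into a series that converges at every energy. The coefficient of $\lambda$ is computed, and it detects whether the obstacle is connected. Among continua of given capacity, the segment minimises and the disc maximises $\xi$ on a universal interval of energies. As an application we expand the expected area of the pinned Wiener sausage in powers of $1/t$.
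\end{abstract}

\section{Introduction}

Fix a nonpolar compact set $K\subset\R^2=\C$ and put $Y=\R^2\setminus K$. We write $H$ for the non-negative Laplacian on the plane and $H_Y$ for the non-negative Dirichlet Laplacian on $Y$. Functions of $H_Y$ are extended by zero to $L^2(\R^2)$. The Krein spectral shift function, or scattering phase, $\xi=\xi_K$ is determined almost everywhere by
\begin{equation}\label{heat}
\Tr\,[\,e^{-tH}-e^{-tH_Y}]=\int_0^\infty te^{-t\lambda}\xi(\lambda)\,d\lambda\qquad(t>0).
\end{equation}
It has a right-continuous version which is analytic off a discrete set, and we always use this version.

Let $d$, $c$ and $\omega$ be the diameter, logarithmic capacity and equilibrium measure of $K$, and let $\gamma_E$ be Euler's constant. Put
\[
L=L(\lambda):=\log\frac{4}{\lambda c^2}-2\gamma_E,\qquad \xi_0(L):=\frac1\pi\arg(L+i\pi)\in(0,1).
\]
For $e\in\R^2$ let $u_e$ be the unique function which is harmonic in $Y$, lies locally in $H^1_0(Y)$, and differs from $e\cdot x$ by a function bounded at infinity. The polarization matrix $M$ is defined by
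\[
u_e(x)=e\cdot x+\mathrm{const}-4\,\frac{Me\cdot x}{|x|^2}+O(|x|^{-2}).
\]
It is symmetric, with eigenvalues $\alpha_1\ge\alpha_2\ge0$. Set
\[
\alpha:=\alpha_1+\alpha_2,\qquad
\beta:=\frac12\iint|x-y|^2\Big(1+\log\frac{c}{|x-y|}\Big)\,d\omega(x)\,d\omega(y).
\]

\begin{theorem}\label{main}
There are real rational functions $\xi_1,\xi_2,\dots$, depending on $K$, such that for every $N\geq0$ and every $\lambda>0$
\begin{equation}\label{exp}
\Big|\,\xi(\lambda)-\sum_{j=0}^N\xi_j(L)\lambda^j\Big|\le C_N\,(\lambda d^2)^{N+1}\big(1+|\log\lambda d^2|\big)^N .
\end{equation}
The constant $C_N$ depends on $N$ only. The full series converges to $\xi(\lambda)$ when $\lambda d^2$ is below an absolute constant. Moreover $\alpha>0$, and
\begin{itemize}
\item[{\it (i)}] $\xi_1(L)=\alpha+\dfrac{\beta}{L^2+\pi^2}$;
\item[{\it (ii)}] for $j\ge1$, $(L^2+\pi^2)^j\xi_j(L)$ is a polynomial, and $\xi_j(L)\sim(-1)^{j-1}(\alpha_1^j+\alpha_2^j)L^{j-1}$ as $L\to\infty$.
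\end{itemize}
\end{theorem}

By (ii), the order of the remainder as $\lambda\downarrow0$ is exact for every $K$ and every $N$.

The leading behaviour $\xi\sim1/|\log\lambda|$ was found by Hassell and Zelditch \cite{HZ}. McGillivray \cite{McG} expanded $\xi$ in powers of $1/\log\lambda$ and computed three coefficients. His theorem follows by expanding $\xi_0(L)$. The closest earlier result is due to Christiansen and Datchev \cite[Theorem 3]{CD}. For each fixed nonpolar $K$ they prove
\[
\xi(\lambda)=\xi_0(L)+O(\lambda\log\lambda),
\]
a formula which they note is implicit in \cite{SW} for smooth obstacles. They also represent the error, for small $\lambda$, as a convergent double series in $\lambda$ and a shifted logarithm. Its coefficients are not evaluated. Theorem \ref{main} shows that the term $\lambda\log\lambda$ is absent, identifies the true error, and is uniform in both $K$ and $\lambda$.

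A resummed form of the expansion is exact at all energies.

\begin{theorem}\label{global}
There are real polynomials $Q_j$ with
\[
Q_0(z)=z,\qquad Q_1(z)=\alpha z^2-\beta,\qquad \deg Q_j\le\sqrt{4j+3},
\]
such that $\sum_jQ_j(z)\lambda^j$ is an entire function on $\C^2$ and
\[
\xi(\lambda)=\frac1\pi\arg\sum_{j=0}^\infty Q_j(L+i\pi)\,\lambda^j\qquad\text{for all }\lambda>0.
\]
The argument tends to $0$ as $\lambda\downarrow0$. It is continuous except at the isolated zeros of the sum, where it drops by $\pi$ times the order of the zero and is taken right-continuous.
\end{theorem}

Since $\xi_0$ depends on the capacity alone, it is natural to compare obstacles of equal capacity. Let $\xi_{\rm disc}$ and $\xi_{\rm seg}$ belong to a disc of radius $c$ and a segment of length $4c$. Let $\widehat K$ be the union of $K$ and the bounded components of $Y$. If $K$ is a continuum, there is a conformal map
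\begin{equation}\label{conf}
f(w)=x_0+c\Big(w+\sum_{n\ge1}a_nw^{-n}\Big)
\end{equation}
of $\{|w|>1\}$ onto $\C\setminus\widehat K$, and we put $\delta:=\sum_n|a_n|^2/n$. The area theorem $\sum n|a_n|^2\le1$ gives $0\le\delta\le1$. Here $\delta=0$ exactly when $\widehat K$ is a disc, and $\delta=1$ exactly when $K$ is a segment.

\begin{theorem}\label{compare}
\begin{itemize}
\item[{\it (i)}] Always $\alpha\ge c^2/2$. Equality holds if and only if $\widehat K$ is the union of a continuum and a polar set.
\item[{\it (ii)}] If $K$ is a continuum, then $\alpha_{1,2}=c^2(1\pm|a_1|)/4$ and $\beta=c^2(1-\delta)/2$.
\item[{\it (iii)}] There are absolute constants $\lambda_0>0$ and $C$ such that, for every continuum $K$ and $0<\lambda c^2\le\lambda_0$,
\begin{equation}\label{sandwich}
\xi_{\rm seg}(\lambda)\le\xi_K(\lambda)\le\xi_{\rm disc}(\lambda).
\end{equation}
Equality holds on the left only if $K$ is a segment, and on the right only if $\widehat K$ is a disc. More precisely,
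\begin{equation}\label{interp}
\big|\,\xi_K-(1-\delta)\,\xi_{\rm disc}-\delta\,\xi_{\rm seg}\big|\le C\,\delta(1-\delta)\,(\lambda c^2)^2L .
\end{equation}
\end{itemize}
\end{theorem}

We prove (i) by identifying it with Suita's conjecture, settled by B\l ocki \cite{Bl} and, with the case of equality, by Guan and Zhou \cite{GZ}. It shows that the scattering phase determines whether $\widehat K$ is connected up to a polar set. When it is not, $\xi_K>\xi_{\rm disc}$ for small $\lambda$. So connectedness is necessary for the upper bound in (\ref{sandwich}), while the lower bound holds for every nonpolar compact set on an interval depending on the set. We have not computed $\lambda_0$, and we do not know whether (\ref{sandwich}) holds for continua at all energies.

Our application concerns the pinned Wiener sausage. Let $\gamma(t)$ be the expected area swept out by $K$ along a Brownian loop of duration $t$, with generator $\Delta$. Define
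\[
\gamma_j(t):=4\pi t^2\int_0^\infty e^{-t\lambda}\xi_j(L)\lambda^j\,d\lambda,\qquad
\mathcal N(t):=\int_0^\infty\frac{e^{-tu}}{\log^2u+\pi^2}\,\frac{du}{u}.
\]

\begin{theorem}\label{sausage}
For every $N\ge0$ and every $t>0$,
\[
\Big|\,\gamma(t)-\sum_{j=0}^N\gamma_j(t)\Big|\le C_N\,d^2\,(d^2/t)^N\big(1+|\log(t/d^2)|\big)^N,
\]
where $C_N$ depends on $N$ only. The first two terms are
\begin{itemize}
\item[{\it (i)}] $\gamma_0(t)=4\pi t\,\mathcal N(4e^{-2\gamma_E}t/c^2)$;
\item[{\it (ii)}] $\gamma_1(t)=4\pi\alpha+4\pi\beta(\log t)^{-2}+O((\log t)^{-3})$ as $t\to\infty$, for fixed $K$.
\end{itemize}
\end{theorem}

The expansion of $\gamma(t)/t$ in powers of $1/\log t$ was conjectured in \cite{BB} and proved in \cite{McG}. Uchiyama \cite{U} obtained $\gamma=\gamma_0+O(1)$ for a disc and suggested that it extends to all nonpolar compact sets. The case $N=0$ confirms this. The case $N=1$ gives the constant term, which equals $2\pi c^2$ for every continuum.

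The proofs rest on a regularised determinant of the single layer operator. For regular boundaries, the link between such determinants and the scattering phase is known; see \cite{EP,HSW}. For rough obstacles the single layer operator is studied on the space used below in, for example, \cite{CS}. We treat $\lambda$ and $\log\lambda$ as independent variables, as is done for radial potentials in two-dimensional effective range theory \cite{KMRW,RE}. The shift of the logarithm by the capacity is taken from \cite{CD}.

Section 2 sets up the energy space, and Section 3 expresses $\xi$ through the determinant. Theorems \ref{main} and \ref{global} are proved in Section 4. Section 5 evaluates $\alpha$ and $\beta$. Section 6 contains the stability estimate behind (\ref{sandwich}), and Section 7 treats the Wiener sausage.

\section{Potential theory in the energy space}

The function $\xi$ is unchanged by isometries, and $\xi_{\rho K}(\lambda)=\xi_K(\rho^2\lambda)$. We may therefore assume that
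\[
K\subset B:=\{|x|\le2\}.
\]
The letter $C$ denotes absolute constants.

Let $\E_K$ be the space of $\nu\in H^{-1}(\R^2)$ supported in $K$. We write $\langle u,\nu\rangle$ for the bilinear pairing with $u\in H^1_{\rm loc}$. By the Hahn--Banach theorem, $H^1_0(Y)$ is the annihilator of $\E_K$ in $H^1(\R^2)$. Put
\[
(\nu,\nu'):=\langle(2-2\log|\cdot|)*\nu,\nu'\rangle,\qquad
\E_K^0:=\{\nu\in\E_K:\langle1,\nu\rangle=0\},\qquad\kappa:=2-2\log c .
\]

\begin{lemma}
The form $(\nu,\overline{\nu'})$ is an inner product on $\E_B$, equivalent to that of $H^{-1}$. For $\nu\in\E_K$ we have $(\omega,\nu)=\kappa\langle1,\nu\rangle$. In particular $\E_K=\C\omega\oplus\E_K^0$ orthogonally, and $(\omega,\omega)=\kappa$.
\end{lemma}

\begin{proof}
The measure $\omega$ has finite energy, and $\log|\cdot|*\omega=\log c$ quasi-everywhere on $K$. An $H^1$ function that vanishes quasi-everywhere on $K$ lies in $H_0^1(Y)$ \cite[Theorem 9.1.3]{AH}. This gives the formula for $(\omega,\nu)$. If $\langle1,\nu\rangle=0$, then
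\[
(\nu,\bar\nu)=4\pi\int|\widehat\nu(p)|^2|p|^{-2}\,dp\ge4\pi\|\nu\|_{H^{-1}}^2 .
\]
Taking $K=B$, for which $\kappa=2-2\log2>0$, we obtain coercivity on $\E_B$. The form is bounded because convolution with $\log|\cdot|$ maps $\E_B$ continuously into $H^1_{\rm loc}$.
\end{proof}

We give $\E_K$ this inner product. Let $\iota:\E_K\to H^{-1}$ be the inclusion, and define $\iota^*:H^1_{\rm loc}\to\E_K$ by $(\iota^*u,\nu)=\langle u,\nu\rangle$. The \emph{operator with kernel $k$} is $\nu\mapsto\iota^*(k*\nu)$. It is the compression to $\E_K$ of the corresponding operator on $\E_B$. This is the source of all uniformity in $K$.

\begin{lemma}\label{schatten}
Fix a smooth cut-off $\psi$ equal to $1$ on $\{|x|\le5\}$ and supported in $\{|x|<6\}$. If $|\widehat{\psi k}(p)|\le a(1+|p|)^{-2m-2}$ with $m\geq1$, then the $n$-th singular value of the operator with kernel $k$ is at most $C_ma\,n^{-m}$.
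\end{lemma}

\begin{proof}
The operator factors through convolution with $\psi k$, acting from $H^{-1}$ to $H^1$ of a torus of side $12$. That map is diagonal in the Fourier basis, with entries $O(a(1+|p|)^{-2m})$ indexed by a planar lattice.
\end{proof}

With $r=|x|$ and $\sigma_m=\sum_{1\le i\le m}1/i$, define for $\lambda,s\in\C$
\begin{equation}\label{Gamma}
\Gamma(\lambda,s;x):=\sum_{m\ge0}\frac{(-\lambda r^2/4)^m}{(m!)^2}\,(2+s-2\log r+2\sigma_m).
\end{equation}
The series for the Hankel function shows that, for $\zeta\notin[0,\infty)$, the convolution kernel of $4\pi R(\zeta)=4\pi(H-\zeta)^{-1}$ is $\Gamma(\zeta,s(\zeta);\cdot)$, where
\[
s(\zeta):=\log4-2\gamma_E-2-\log(-\zeta).
\]
The coefficient of $s$ in (\ref{Gamma}) is $J_0(\sqrt\lambda\,r)$. Hence $\Gamma/4\pi$ is a fundamental solution of $-\Delta-\lambda$ for all $\lambda$ and $s$.

Write the operator with kernel $\Gamma$ as
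\[
A(\lambda,s)=X(\lambda)+sT(\lambda),\qquad X(\lambda)=I+\sum_{m\ge1}\lambda^mX_m,\qquad T(\lambda)=\sum_{m\ge0}\lambda^mT_m .
\]
After multiplication by $\psi$, the functions $r^2\log r$ and $r^4\log r$ have Fourier transforms $O(|p|^{-4})$ and $O(|p|^{-6})$. For $m\geq2$, $r^{2m}\log r$ is $r^4\log r$ times a polynomial whose derivatives of any fixed order are bounded by $C^m$ on the support of $\psi$. Lemma \ref{schatten} thus gives the Schatten norm bounds
\begin{equation}\label{norms}
\|X_1\|_2\le C,\qquad\|X_m\|_1\le\frac{C^m}{(m!)^2}\ \ (m\ge2),\qquad\|T_m\|_1\le\frac{C^{m+1}}{(m!)^2}\ \ (m\ge0).
\end{equation}
From now on $z:=\kappa+s$, and $\Pi$ is the orthogonal projection onto $\C\omega$. Since $T_0=\Pi/\kappa$,
\begin{equation}\label{A0}
A(0,s)=(I-\Pi)+\frac z\kappa\,\Pi .
\end{equation}
The boundary value of $z(\zeta):=\kappa+s(\zeta)$ at $\zeta=\lambda+i0$ is $L+i\pi$.

\section{The trace formula}

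By (\ref{norms}), the function
\[
D(\lambda,z):=\kappa\,{\det}_2A(\lambda,s)\,\exp\Tr\big(A(\lambda,s)-I-\lambda X_1\big)
\]
is entire on $\C^2$ and real on $\R^2$. We refer to \cite{Si} for regularised determinants. Let the superscript $(n)$ denote compression to the $n$-th member of an increasing sequence of finite-dimensional subspaces of $\E_K$, spanned by real elements and with dense union. Continuity of ${\det}_2$ in the Hilbert--Schmidt norm gives
\begin{equation}\label{finite}
D(\lambda,z)=\lim_{n\to\infty}\kappa\,\det A^{(n)}(\lambda,s)\,\exp\big(-\lambda\Tr X_1^{(n)}\big)
\end{equation}
locally uniformly. The identities for $D$ used below hold in finite dimensions and pass to this limit.

\begin{proposition}\label{phase}
The function $D(\zeta,z(\zeta))$ has no zeros in $\C\setminus[0,\infty)$ and is positive for $\zeta<0$. Let $F$ be its logarithm, real for $\zeta<0$. Then $\pi\xi(\lambda)=\Im F(\lambda+i0)$ for almost every $\lambda>0$.
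\end{proposition}

\begin{proof}
Put $S(\zeta):=A(\zeta,s(\zeta))=4\pi\iota^*R(\zeta)\iota$. For $\nu\ne0$ the number
\begin{equation}\label{diss}
(S(\zeta)\nu,\bar\nu)=4\pi\int\frac{|\widehat\nu(p)|^2}{|p|^2-\zeta}\,dp
\end{equation}
is positive if $\zeta<0$. Otherwise its imaginary part has the sign of $\Im\zeta$. As $S-I$ is compact, $S$ is invertible, and the first assertion follows.

Let $R_Y(\zeta)$ be the resolvent of $H_Y$. For $\varphi\in L^2$, the function $u=R\varphi-4\pi R\iota S^{-1}\iota^*R\varphi$ satisfies $\iota^*u=0$ and solves $(-\Delta-\zeta)u=\varphi$ in $Y$. Therefore
\[
R-R_Y=4\pi R\iota S^{-1}\iota^*R .
\]
Differentiating in $\zeta$ gives
\[
R^2-R_Y^2=4\pi\big(R^2\iota S^{-1}\iota^*R+R\iota S^{-1}\iota^*R^2-R\iota S^{-1}S'S^{-1}\iota^*R\big).
\]
By Lemma \ref{schatten}, $\iota^*R^{m+1}\iota$ has singular values $O(n^{-m})$. Hence those of $R^m\iota:\E_K\to L^2$ are $O(n^{1/2-m})$, and each term above is trace class. Since $S'=4\pi\iota^*R^2\iota$ and $S''=8\pi\iota^*R^3\iota$, cyclicity of the trace and (\ref{finite}) yield
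\begin{equation}\label{second}
\Tr\,[\,R^2-R_Y^2\,]=\Tr(S^{-1}S'')-\Tr\big((S^{-1}S')^2\big)=F''(\zeta).
\end{equation}

Now apply Krein's trace formula \cite[Theorems 8.2.1 and 8.3.3]{Y} to the bounded operators $R(-1)^2$ and $R_Y(-1)^2$, and substitute $\mu=(1+\lambda)^{-2}$. We obtain a real function $\xi\in L^1((0,\infty),(1+\lambda)^{-3}d\lambda)$ such that
\[
\Tr\,[\,g(H_Y)-g(H)\,]=\int_0^\infty g'\xi\,d\lambda\qquad\text{for }g(\lambda)=e^{-t\lambda}\text{ and }g(\lambda)=(\lambda-\zeta)^{-2}.
\]
Both choices are admissible: $dg/d\mu$ is a smooth function of $\sqrt\mu\in[0,1]$, so it extends to the Fourier transform of a finite measure. The first choice identifies $\xi$ with the function in (\ref{heat}). The second, together with (\ref{second}), gives
\[
F(\zeta)=a+b\zeta+(\zeta+1)^2\int_0^\infty\frac{\xi(\lambda)\,d\lambda}{(\lambda-\zeta)(\lambda+1)^2}.
\]
The constants $a$ and $b$ are real because $F$ is real on the negative axis. Taking boundary values completes the proof.
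\end{proof}

The function $D(\zeta,z(\zeta))$ continues analytically across $(0,\infty)$ from above. So its zeros there are isolated, and $\Im F(\lambda+i0)$ is analytic except for a drop of $m\pi$ at a zero of order $m$.

The next proof uses monotonicity of $\xi$ in the obstacle, which for smooth boundaries goes back to Helton and Ralston \cite{HR}.

\begin{lemma}\label{crude}
For all $\lambda>0$ we have $0\le\xi(\lambda)\le C(1+\lambda)$.
\end{lemma}

\begin{proof}
Enlarging a subspace by one dimension multiplies the determinant of the compression of $S(\zeta)$ by a Schur complement. This number has the form (\ref{diss}), so its argument lies in $[0,\pi]$ for $\Im\zeta\ge0$. Thus $\arg\det S^{(n)}(\zeta)$ is non-negative and increases with the subspace.

Let $K\subset K'\subset B$, and choose the approximating subspaces for $K'$ to contain those for $K$. Take $\lambda>0$ at which neither determinant $D$ vanishes. Follow the arguments along an arc from $-1$ to $\lambda$ in the upper half-plane. The exponential factors in (\ref{finite}) contribute nothing at the real endpoints. In the limit we get $0\le\xi_K(\lambda)\le\xi_{K'}(\lambda)$, and right-continuity extends this to all $\lambda$.

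In particular $\xi_B(\rho^2\lambda)=\xi_{\rho B}(\lambda)\le\xi_B(\lambda)$ for $\rho<1$, so $\xi_B$ is non-decreasing. We use the identity
\begin{equation}\label{gammatrace}
\gamma(t)=4\pi t\,\Tr\,[\,e^{-tH}-e^{-tH_Y}]
\end{equation}
from \cite[Section 8]{McG}. For the disc $B$, Brownian scaling gives $\gamma(t)\le C(1+t)$. Hence $e^{-1}\xi_B(1/t)\le\gamma(t)/4\pi t\le C(1+1/t)$ by (\ref{heat}).
\end{proof}

\section{Asymptotics of the spectral shift function}

By (\ref{A0}), $D(0,z)=z$. For $z\neq0$ define $p_j(z)$ by the Taylor expansion
\[
\log\frac{D(\lambda,z)}{z}=\sum_{j\ge1}p_j(z)\lambda^j .
\]

\begin{lemma}\label{pj}
Each $p_j$ is a real linear combination of $z^{-j},\dots,z^j$. With $\mu:=(1+|s|)(1+\kappa/|z|)$, the series converges to the left side for $|\lambda|\le1/(C\mu)$, and $|p_j(z)|\le(C\mu)^j$.
\end{lemma}

\begin{proof}
Write $A(0,s)^{-1}A(\lambda,s)=I+W$. Then $W=\sum_{m\ge1}\lambda^mW_m$, with
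\begin{equation}\label{Wm}
W_m=\Big(I-\Pi+\frac\kappa z\,\Pi\Big)\big(X_m-\kappa T_m+zT_m\big).
\end{equation}
By (\ref{norms}), $\|W\|_2+\|W-\lambda X_1\|_1\le C|\lambda|\mu$ for $|\lambda|\le1$. When this is at most $1/2$,
\begin{equation}\label{logseries}
\log\frac{D}{z}=\Tr(W-\lambda X_1)+\sum_{k\ge2}\frac{(-1)^{k-1}}{k}\Tr W^k ,
\end{equation}
and the right side is bounded by an absolute constant. Cauchy's estimate gives the bound on $p_j$. Each $W_m$ involves only $z^{-1}$, $1$ and $z$, and at most $j$ such factors contribute to $\lambda^j$.
\end{proof}

\begin{lemma}\label{coeff}
The coefficient of $z^j$ in $p_j$ is $(-1)^{j-1}(\alpha_1^j+\alpha_2^j)/j$, and $\alpha>0$. Moreover $p_1(z)=\alpha z+b_0-\beta/z$ for a real constant $b_0$.
\end{lemma}

\begin{proof}
By (\ref{Wm}) and (\ref{logseries}), the coefficient of $z^j$ is $(-1)^{j-1}\Tr\big(((I-\Pi)T_1)^j\big)/j$. The kernel of $T_1$ is $-|x-y|^2/4$, which on $\E_K^0$ may be replaced by $x\cdot y/2$.

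For $e\in\R^2$ let $\nu_e\in\E^0_K$ represent the functional $\nu\mapsto\langle e\cdot x,\nu\rangle$ on $\E_K^0$. The function $e\cdot x+2\log|\cdot|*\nu_e$ annihilates $\E_K^0$. After subtraction of a constant it annihilates $\E_K$, and so equals $u_e$. Expanding the logarithm at infinity gives $Me=\frac12\langle x,\nu_e\rangle$. Thus $M$ is half the Gram matrix of the two coordinate functionals on $\E_K^0$, and it has the same non-zero eigenvalues as $(I-\Pi)T_1$.

Since $\omega$ is not a point mass, some function $e\cdot x$ has positive variance under $\omega$. It does not annihilate $(e\cdot x-\int e\cdot y\,d\omega)\,\omega\in\E_K^0$. Hence $\alpha>0$.

Finally $p_1=\Tr(W_1-X_1)$, and its coefficient of $1/z$ is
\[
\big((X_1-\kappa T_1)\omega,\omega\big)=-\frac14\iint|x-y|^2\,(4-\kappa-2\log|x-y|)\,d\omega\,d\omega=-\beta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
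By scaling we may take $d=1$. Define
\[
\xi_j(L):=\pi^{-1}\Im p_j(L+i\pi)\qquad(j\ge1).
\]
Statements (i) and (ii) follow from Lemmas \ref{pj} and \ref{coeff}.

If $\Re s\ge0$ then $\kappa\le|z|$, so $|p_j(z)|\le C^j(1+|s|)^j$. There is therefore an absolute $\lambda_*>0$ such that
\[
F(\zeta)=\log z(\zeta)+\sum_{j\ge1}p_j(z(\zeta))\,\zeta^j
\]
on the slit disc $|\zeta|\le\lambda_*$. The branches agree because both sides are real for $\zeta<0$. Proposition \ref{phase} gives $\xi(\lambda)=\sum_{j\ge0}\xi_j(L)\lambda^j$ for $\lambda\le\lambda_*$.

As $p_j$ is real on the real axis,
\begin{equation}\label{deriv}
\xi_j(L)=\frac1\pi\int_0^\pi\Re p_j'(L+iy)\,dy .
\end{equation}
On the path of integration $\Re s$ is comparable to $|\log\lambda|$. Cauchy's estimate on discs of radius $\frac12\Re s$ gives
\begin{equation}\label{xij}
|\xi_j(L)|\le C^j|\log\lambda|^{j-1}\qquad(\lambda\le\lambda_*).
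\end{equation}
After decreasing $\lambda_*$, summation over $j>N$ proves (\ref{exp}) for $\lambda\le\lambda_*$.

For $\lambda\ge\lambda_*$ we use $|z|\ge\pi$ and $\kappa\le|z|+|s|$. Lemma \ref{pj} then gives $|\xi_j(L)|\le C^j(1+|\log\lambda|)^{2j}$ for $j\ge1$. Together with Lemma \ref{crude} and $0<\xi_0<1$, this bounds every term on the left of (\ref{exp}) by $C_N\lambda^{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Define $Q_j$ by $\sum_jQ_j(z)\lambda^j=e^{-b_0\lambda}D(\lambda,z)$. This function is entire, and Lemma \ref{coeff} gives $Q_0$ and $Q_1$. The formula for $\xi$ follows from Proposition \ref{phase} and the paragraph after it. It remains to bound the degrees.

For small $\lambda$,
\[
D(\lambda,z)=D(\lambda,\kappa)\,\det\big(I+sX(\lambda)^{-1}T(\lambda)\big).
\]
The coefficient of $s^m$ is therefore $O(\|\Lambda^mT(\lambda)\|_1)$, where $\Lambda^m$ is the exterior power. Graf's addition formula reads
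\[
J_0(\sqrt\lambda\,|x-y|)=\sum_{n\in\mathbb Z}J_n(\sqrt\lambda\,|x|)\,J_n(\sqrt\lambda\,|y|)\,e^{in(\arg x-\arg y)} .
\]
It writes $T(\lambda)$ as a sum of rank-one operators, the $n$-th having norm at most $C(C|\lambda|)^{|n|}$. Only $m$-tuples of distinct indices contribute to $\Lambda^mT$, and for these $\sum|n_i|\ge\lfloor m^2/4\rfloor$. So the coefficient of $s^m$ is $O(|\lambda|^{\lfloor m^2/4\rfloor})$. It occurs in $Q_j$ only if $\lfloor m^2/4\rfloor\le j$, that is, only if $m^2\le4j+3$.
\end{proof}

\section{The coefficient of $\lambda$}

\begin{proof}[Proof of Theorem \ref{compare}(ii)]
Take $c=1$ and $x_0=0$. At $x=f(w)$ we have $u_e=\Re(\bar ew-e/w)$. Since $w=x-a_1/x+O(|x|^{-2})$, it follows that $4Me=e+a_1\bar e$. This gives the eigenvalues of $M$.

To find $\beta$, put $\phi(x)=|x|^2(\log|x|-1)$ and $U=\phi*\omega$, so that $\beta=-\frac12\int U\,d\omega$. Let $m(\rho)$ be the mean of $U\circ f$ on $|w|=\rho$. The measure $\omega$ is the image of normalised arc length under the radial limits of $f$. Hence $\int x\,d\omega=0$ and $m(1+)=\int U\,d\omega$.

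We have $\Delta\phi=4\log|x|$, and $\log|\cdot|*\omega=\log|w|$ at $x=f(w)$. Thus $\Delta(U\circ f)=4|f'|^2\log|w|$. Averaging over circles,
\[
\rho^{-1}(\rho m')'=4\log\rho\,\Big(1+\sum_nn^2|a_n|^2\rho^{-2n-2}\Big).
\]
Integration gives, with constants $b_1$ and $b_2$,
\[
m(\rho)=\phi(\rho)+\sum_n|a_n|^2\rho^{-2n}\Big(\log\rho+\frac1n\Big)+b_1\log\rho+b_2 .
\]
By Taylor's formula, as $x\to\infty$,
\[
U(x)=\phi(x)+\Big(\int|y|^2d\omega\Big)\log|x|+\vartheta(\arg x)+o(1),
\]
where $\vartheta$ is continuous with mean zero. Also $\phi(f(w))=\phi(w)+\nabla\phi(w)\cdot(f(w)-w)+o(1)$, and the middle term has mean zero on circles. Therefore $b_2=0$, so $m(1+)=-1+\delta$ and $\beta=(1-\delta)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}(i)]
Let $\Omega$ be the complement of $\widehat K$ in the Riemann sphere, with coordinate $t=1/x$ at infinity. Write its Green function as $g(t,t')=-\log|t-t'|+G(t,t')$. Then $G(0,0)=-\log c$.

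Let $\mathcal B$ be the Bergman kernel of $\Omega$ on the diagonal at $t=0$. We use two known facts. The first is Schiffer's formula $\pi\mathcal B=-2\,\partial_t\partial_{\bar t'}G(0,0)$; see \cite{Su}. The second is that
\[
\pi\mathcal B\ge e^{-2G(0,0)},
\]
with equality if and only if $\Omega$ is conformally equivalent to a disc minus a relatively closed polar set \cite{Bl,GZ}.

The terms of the Taylor series of $G$ that are bilinear in $t$ and $t'$ have the form $\Re(a\,tt')+b\Re(t\bar t')$, with $b$ real. Thus $\pi\mathcal B=-b$. The derivative of $g$ with respect to $t'$, at $t'=0$ and in the direction $\bar e$, is $u_e$. Hence $4Me=-be-a\bar e$, and
\[
\alpha=-b/2=\pi\mathcal B/2\ge c^2/2 .
\]
A conformal map defined on a disc minus a closed polar set extends univalently to the disc, because closed polar sets are removable for bounded holomorphic functions. The extension takes the polar set to a polar set. The condition for equality is therefore the one stated.
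\end{proof}

\section{Comparison with the disc and the segment}

Let $K$ be a continuum. We normalise (\ref{conf}) by $c=1$, $x_0=0$ and $a_1\ge0$. Then $\kappa=2$, and $K\subset B$ by a classical consequence of the area theorem \cite{P}. Replacing $K$ by $\widehat K$ changes $\xi$ by the eigenvalue counting function of the bounded components of $Y$. This vanishes below the first Dirichlet eigenvalue of $B$, so we assume $K=\widehat K$.

We treat two cases together:
\begin{itemize}
\item[(D)] $K_0$ is the closed unit disc, $f_0(w)=w$ and $\varepsilon^2=\delta$;
\item[(S)] $K_0=[-2,2]$, $f_0(w)=w+1/w$ and $\varepsilon^2=1-\delta$.
\end{itemize}
Write $h=f-f_0=\sum_{n\ge1}h_nw^{-n}$. In case (S) the area theorem gives $\varepsilon^2\ge\frac34(1-a_1^2)$. Since the area of $K$ is $|K|=\pi(1-\sum n|a_n|^2)$, it follows that
\begin{equation}\label{strong}
\sum_nn|h_n|^2+|K|\le C\varepsilon^2\qquad\text{in case (S)}.
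\end{equation}
So in both cases
\begin{equation}\label{weak}
\sum_n|h_n|^2/n\le C\varepsilon^2,\qquad\sum_nn|h_n|^2\le C .
\end{equation}

\begin{lemma}\label{realpart}
In case (S), $|\Re h_n|\le Cn^3\varepsilon^2$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f(\rho w)/\rho$ and letting $\rho\downarrow1$, we may assume that $\partial K$ is an analytic Jordan curve. It is parametrised by $x_1=2\cos\theta+u(\theta)$ and $x_2=v(\theta)$, where $u+iv=h(e^{i\theta})$.

Define the polynomial $p$ on $[-2,2]$ by $p(2\cos\theta)=\sin n\theta/\sin\theta$, and extend it by constants to $\R$. Then $|p|\le n$, and $p$ is Lipschitz with constant $n^3$. Let $P'=p$ and $g(\theta)=P(x_1)-P(2\cos\theta)$. Green's formula gives
\[
-\int_Kp(x_1)\,dx=\oint v\,dP(x_1)=\oint v\,dP(2\cos\theta)+\oint v\,dg=2\pi\Re h_n+\oint v\,dg .
\]
Moreover
\[
|g(\theta)-g(\theta')|\le n\,|u(\theta)-u(\theta')|+2n^3\,|u(\theta')|\,|e^{i\theta}-e^{i\theta'}| .
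\]
By the double integral formula for the $H^{1/2}$ seminorm and (\ref{strong}), the seminorm of $g$ is at most $Cn^3\varepsilon$, and that of $v$ is at most $C\varepsilon$. Hence $|\oint v\,dg|\le Cn^3\varepsilon^2$. The left side is at most $n|K|\le Cn\varepsilon^2$ in modulus.
\end{proof}

By (\ref{norms}) there is an absolute $r_0\in(0,1)$ such that $\|A(\lambda,s)-I\|\le1/2$ for complex $|\lambda|,|s|\le r_0$ and every compact subset of $B$. On this bidisc put
\[
\tau_K:=\partial_z\log D=\Tr(A^{-1}T).
\]

\begin{proposition}\label{stab}
In both cases, $|\tau_K-\tau_{K_0}|\le C\varepsilon^2$ for $|\lambda|,|s|\le r_0$.
\end{proposition}

\begin{proof}
We write $\Gamma$ also for convolution with the kernel (\ref{Gamma}). For $\theta\in S^1$ set
\[
e_\theta(x)=e^{i\sqrt\lambda\,\theta\cdot x},\qquad\nu_\theta=A^{-1}\iota^*e_\theta,\qquad u_\theta=e_\theta-\Gamma\nu_\theta .
\]
Then $u_\theta$ lies locally in $H_0^1(Y)$ and solves $(\Delta+\lambda)u_\theta=4\pi\nu_\theta$. The kernel of $T$ is the average over $\theta$ of $e_\theta(x)e_{-\theta}(y)$. So $\tau_K$ is the average of $\langle e_{-\theta},\nu_\theta\rangle$. A superscript $0$ marks the same objects for $K_0$.

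\emph{Step 1: transfer to a fixed annulus.} Let $\chi$ be a smooth radial cut-off at scale $R$, equal to $1$ for $|w|\le R$ and to $0$ for $|w|\ge2R$. For a large absolute $R$, the map $\Phi=f_0+\chi h$ is a diffeomorphism of $\{|w|>1\}$ onto $Y$. Let $\mathcal A=\{1<|w|<3R\}$, and let $\mathcal V$ be the space of $H^1(\mathcal A)$ functions vanishing on $|w|=1$.

By (\ref{weak}), $|f'|+|h'|\le C/(|w|-1)$ on $\mathcal A$. Hardy's inequality then gives
\begin{equation}\label{hardy}
\|v\|_2+\|f'v\|_2+\|h'v\|_2\le C\|\nabla v\|_2\qquad(v\in\mathcal V).
\end{equation}
With conformal invariance of the Dirichlet integral, this shows that $\Phi$ identifies $\mathcal V$ with the $H^1$ functions on $\Phi(\mathcal A)$ that vanish at $K$. The norms are uniformly equivalent. The same holds for $f_0$ and $K_0$. We regard $u_\theta$ and $u_\theta^0$ as functions of $w$ through $\Phi$ and $f_0$ respectively.

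Let $\mathfrak t$ and $\mathfrak t_0$ be the pull-backs to $\mathcal V$ of the form $\int(\nabla u\cdot\nabla v-\lambda uv)\,dx$ under $\Phi$ and $f_0$. Put $q=\mathfrak t-\mathfrak t_0$. Its integrand is as follows.
\begin{itemize}
\item On $|w|\le R$ it is $-\lambda\big(2\Re(\overline{f_0'}h')+|h'|^2\big)uv$.
\item On $R\le|w|\le2R$ its coefficients are smooth functions of $\nabla(\chi h)$ that vanish at $0$, and $\nabla(\chi h)=O(\varepsilon)$ there.
\item On $|w|\ge2R$ it vanishes.
\end{itemize}
Let $q_1$ be the part of $q$ that is real-linear in $h$.

The function $u^0_\theta$ solves $(\Delta+\lambda|f_0'|^2)u=0$ in $|w|>1$ and vanishes on the unit circle. By elliptic regularity it is uniformly bounded in each $C^k(\overline{\mathcal A})$. In particular $|u_\theta^0|\le C(|w|-1)$. By Parseval's identity and (\ref{weak}),
\[
\int_{\mathcal A}(|w|-1)^2|h'|^2\le C\sum_n|h_n|^2/n\le C\varepsilon^2 .
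\]
Thus $\|h'u_\theta^0\|_2\le C\varepsilon$. With (\ref{hardy}) we obtain
\begin{equation}\label{qbounds}
|q[u^0_\theta,v]|\le C\varepsilon\|\nabla v\|_2\quad(v\in\mathcal V),\qquad
|(q-q_1)[u^0_\theta,u^0_{-\theta}]|\le C\varepsilon^2 .
\end{equation}

\emph{Step 2: the solutions differ by $O(\varepsilon)$.} Transport $y=u_\theta-u_\theta^0$ to $Y$ by $\Phi$, and extend it by zero. Then $\iota^*y=0$, and $y-\Gamma(\nu_\theta^0-\nu_\theta)$ has compact support. It follows that $4\pi y=\Gamma\sigma$, where $\sigma=(-\Delta-\lambda)y$ is supported in a fixed disc.

On $C_c^\infty(Y)$ the distribution $\sigma$ acts as $-q[u^0_\theta,\cdot\,]$. By (\ref{qbounds}) and the Hahn--Banach theorem, this functional has an extension $\varphi\in H^{-1}(\R^2)$ that is supported in a fixed disc and has norm at most $C\varepsilon$. Then $\sigma-\varphi\in\E_K$, and $\iota^*y=0$ forces $\sigma-\varphi=-A^{-1}\iota^*\Gamma\varphi$. Hence $\|\sigma\|_{H^{-1}}\le C\varepsilon$, and
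\begin{equation}\label{close}
\|\nabla(u_\theta-u_\theta^0)\|_{L^2(\mathcal A)}\le C\varepsilon .
\end{equation}

\emph{Step 3: the first variation.} The equations for $u_\theta$ and $u^0_{-\theta}$ reduce $q[u_\theta,u^0_{-\theta}]$ to an integral over the curve $f_0(\{|w|=3R\})$. Green's formula inside this curve and the symmetry of $\Gamma$ give
\[
q[u_\theta,u_{-\theta}^0]=\oint\big(u^0_{-\theta}\,\partial_nu_\theta-u_\theta\,\partial_nu^0_{-\theta}\big)
=4\pi\big(\langle e_{-\theta},\nu_\theta\rangle-\langle e_\theta,\nu_{-\theta}^0\rangle\big).
\]
Average over $\theta$ and use (\ref{qbounds}) and (\ref{close}). The result is
\[
4\pi(\tau_K-\tau_{K_0})=\ell(h)+O(\varepsilon^2),
\]
where $\ell(h)$ is the average of $q_1[u_\theta^0,u^0_{-\theta}]$.

The functional $\ell$ is real-linear, say $\ell(h)=\sum_n(\ell_n\Re h_n+\ell_n'\Im h_n)$. As the functions $u_\theta^0$ are uniformly smooth, integration by parts in $\arg w$ gives $|\ell_n|+|\ell_n'|\le Cn^{-5}$. Since $\chi$ is radial, $\ell(O\circ h\circ O^{-1})=\ell(h)$ for every orthogonal map $O$ that commutes with $f_0$.

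In case (D) all rotations are allowed. Rotation by $\vartheta$ multiplies $h_n$ by $e^{i(n+1)\vartheta}$, so averaging gives $\ell=0$. In case (S) complex conjugation is allowed. It replaces $h_n$ by $\overline{h_n}$, so $\ell_n'=0$. Lemma \ref{realpart} then gives $|\ell(h)|\le C\varepsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}(iii)]
The Taylor series of $\tau_K$ in $\lambda$ is $1/z+\sum_jp_j'(z)\lambda^j$. Let $d_j$ be the difference between the functions $p_j'$ for $K$ and for $K_0$. Proposition \ref{stab} gives $|d_j(z)|\le C^j\varepsilon^2$ for $|z-2|\le r_0$.

Now $z^{j+1}d_j(z)$ is a polynomial of degree at most $2j$. A polynomial of degree $k$ that is bounded by $1$ on this disc is bounded by $(|z-2|/r_0)^k$ outside it. Hence
\[
|d_j(z)|\le C^j\varepsilon^2|z|^{j-1}\qquad(\Re z\ge3).
\]
Put $E_K=\sum_{j\ge2}\xi_j(L)\lambda^j$. By (\ref{deriv}), for $\lambda$ below an absolute constant,
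\[
|E_K-E_{\rm disc}|\le C\delta\,\lambda^2L,\qquad|E_K-E_{\rm seg}|\le C(1-\delta)\,\lambda^2L .
\]
By Theorem \ref{compare}(ii), $\xi_0+\xi_1\lambda$ is an affine function of $\delta$. Therefore
\[
\xi_K-(1-\delta)\xi_{\rm disc}-\delta\xi_{\rm seg}=(1-\delta)(E_K-E_{\rm disc})+\delta(E_K-E_{\rm seg}),
\]
which proves (\ref{interp}). By Theorem \ref{compare}(ii) and (\ref{xij}),
\[
\xi_{\rm disc}-\xi_{\rm seg}=\frac{\lambda}{2(L^2+\pi^2)}+O(\lambda^2L).
\]
As $\lambda L^3\to0$, there is an absolute $\lambda_0$ such that, for $\lambda\le\lambda_0$,
\[
\xi_{\rm disc}-\xi_K\ge\frac{\delta\,\lambda}{4L^2},\qquad\xi_K-\xi_{\rm seg}\ge\frac{(1-\delta)\,\lambda}{4L^2}.
\]
This gives (\ref{sandwich}) and the cases of equality.
\end{proof}

\section{Asymptotics of the pinned Wiener sausage}

\begin{proof}[Proof of Theorem \ref{sausage}]
By (\ref{heat}) and (\ref{gammatrace}),
\[
\gamma(t)=4\pi t^2\int_0^\infty e^{-t\lambda}\xi(\lambda)\,d\lambda .
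\]
The estimate (\ref{exp}) holds for all $\lambda>0$, so we may integrate it. The substitution $u=t\lambda$ gives the stated remainder.

For (i), integrate by parts, using $\frac{d}{d\lambda}\xi_0(L)=\lambda^{-1}(L^2+\pi^2)^{-1}$, and substitute $u=e^{-L}$. For (ii), Theorem \ref{main}(i) gives
\[
\gamma_1(t)=4\pi\alpha+4\pi\beta\int_0^\infty\frac{ue^{-u}\,du}{\big(\log(4t/c^2)-2\gamma_E-\log u\big)^2+\pi^2}.
\]
The last integral is $(\log t)^{-2}+O((\log t)^{-3})$.
\end{proof}

\end{document}
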